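\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\pd}{\mathrm{pd}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the Ab\'ert--Elek theorem\\ on the space of actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ab\'ert and Elek proved that the zero classes of the partition pseudometric on measure preserving actions are the weak equivalence classes, that the quotient is compact, and that the fiber over each invariant random subgroup is compact. We derive all of this from two short lemmas. The first is an exact formula: the distance from a given distribution to the colored neighborhood statistics of an action, stabilizers included, is the difference of the values of two minimization problems involving only pairs of points. The second says that such values pass to a suitable weak limit of shift-invariant measures. No ultraproducts are used.
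\end{abstract}

\section{The theorem}

Let $\Gamma$ be a countable group with identity $e$. The setting of \cite{AE} is the free group $\Gamma=\mathbb F_S$ on a finite set $S$. An \emph{action} is a measure preserving Borel action of $\Gamma$ on an atomless standard probability space. All such spaces are isomorphic \cite[Theorem 17.41]{K95}, and all notions below are invariant under isomorphism. So we may place any action on the Cantor set $X$ with the coin-tossing measure $\mu$. A \emph{coloring} is a Borel map to a nonempty finite set. We write $[k]=\{1,\dots,k\}$.

\paragraph{Weak equivalence.}
The \emph{pair statistics} of a coloring $c\colon X\to I$ under an action $a$ are
\[
p(a,c)=\bigl(\mu\{x: c(x)=i,\ c(\gamma x)=j\}\bigr)_{\gamma,i,j}\in[0,1]^{\Gamma\times I\times I}.
\]
Let $P_I(a)$ be the closure, in the product topology, of the set of all $p(a,c)$ with $c\colon X\to I$. Kechris's definition \cite{K10} says that $a$ and $b$ are \emph{weakly equivalent} if $P_I(a)=P_I(b)$ for every $I$.

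\paragraph{The partition pseudometric.}
A rooted $k$-colored Schreier graph is a subgroup $L\le\Gamma$, the stabilizer of the root, together with a map $\xi\colon\Gamma/L\to[k]$. We identify it with the point
\[
\bigl(\xi(\gamma L),\ \one[\gamma\in L]\bigr)_{\gamma\in\Gamma}\in B_k^\Gamma,
\qquad B_k=[k]\times\{0,1\}.
\]
These points form a closed set $\SC_k$, on which $\Gamma$ acts continuously by moving the root. For $\Gamma=\mathbb F_S$ this is the compact space $\SC_k(S)$ of \cite{AE}: each coordinate can be read from a finite ball, so the identification is a continuous bijection, hence a homeomorphism.

Let $U_k$ be the compact space of invariant probability measures on $\SC_k$, with the weak topology. Given an action $a$ and a coloring $c\colon X\to[k]$, the colored Schreier graph of the orbit of $x$ is
\[
\Psi_{a,c}(x)=\bigl(c(\gamma x),\ \one[\gamma x=x]\bigr)_{\gamma\in\Gamma}.
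\]
Let $\lambda_{a,c}\in U_k$ be its law. The \emph{global $k$-type} $H_k(a)$ is the closure of the set of all $\lambda_{a,c}$.

Fix any compatible metrics on the spaces $U_k$ with $\sum_k2^{-k}\operatorname{diam}U_k<\infty$. (Such a normalization is implicit in \cite{AE}.) Let $\K_k$ be the space of nonempty compact subsets of $U_k$, with the Hausdorff metric $d_k$. Then $\K=\prod_{k\ge1}\K_k$ is compact under the metric $\sum_k2^{-k}d_k$. Put $H(a)=(H_k(a))_{k\ge1}\in\K$ and
\[
\pd(a,b)=\sum_{k\ge1}2^{-k}d_k\bigl(H_k(a),H_k(b)\bigr).
\]
Finally, the \emph{invariant random subgroup} $\theta_a$ of $a$ is the law of the stabilizer of a $\mu$-random point.

\begin{theorem}[{Ab\'ert--Elek \cite[Theorem 1]{AE}}]\label{main}
The function $\pd$ is a pseudometric, and:
\begin{enumerate}
\item[\rm(i)] $\pd(a,b)=0$ if and only if $a$ and $b$ are weakly equivalent;
\item[\rm(ii)] the metric space of zero classes is compact;
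\item[\rm(iii)] for every invariant random subgroup $\theta$, the fiber $\{a:\theta_a=\theta\}$ is compact.
\end{enumerate}
\end{theorem}

\section{Earlier proofs, and what is new}

Ab\'ert and Elek prove (ii) by forming an ultraproduct action on a Loeb space, choosing a separable invariant subalgebra, and realizing it on a standard space. They prove (i) by a separate argument, which uses Luzin's theorem, approximate simulation of partitions, and a height function on the poset of ball types.

Tucker-Drob \cite[Section 5]{TD} recast the theorem for countable groups in terms of shift-invariant measures, again using ultraproducts. The simplest earlier compactness proof for actions that I know is Carderi's \cite{C}. It uses ultraproducts and a topology defined by pair statistics. The survey of Burton and Kechris \cite[Theorem 10.1]{BK} also treats this form of the theorem. To return to $\pd$ one needs a comparison of topologies, as in \cite[Theorem 3.1]{B} together with \cite{TD}, or in \cite{C}. Thornton \cite{Th} gives an account through continuous model theory.

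For sequences of finite graphs, Hatami, Lov\'asz and Szegedy \cite{HLS} construct local-global limits without ultraproducts. They prove a regularization lemma and take a weak limit of decorated rooted graphs. They then check that the limit is a graphing, that its components are the intended graphs, and that colorings can be simulated in both directions.

The new ingredient here is the exact formula of Lemma~\ref{formula}, which I have not found in the literature. It simplifies both halves of the proof.
\begin{itemize}
\item It gives the hard direction of (i) at once, and it makes a separate comparison of topologies unnecessary. One union bound replaces the simulation estimates.
\item It reduces (ii) to the convergence of countably many real numbers defined by pair statistics. The limit construction (Lemma~\ref{limit}) therefore involves no graphs or stabilizers. It needs no Loeb measure, separable subalgebra, point realization or regularization lemma.
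\end{itemize}

Several ideas are borrowed. Bundling countably many colorings before taking a weak limit comes from \cite{HLS}. Recording a neighborhood in the color of its root appears in \cite[Lemma 8]{AW} and \cite[Section 3]{TD}. Detecting fixed points with colorings appears in approximate form in \cite{AE}. The values defined below are essentially the infimum sentences in Lupini's description of weak containment \cite[Section 2.2]{BK}. A related reduction for graphings, to colored star statistics, is given in \cite{Star}.

Apart from the isomorphism theorem, we use only the following textbook facts. The probability measures on a compact metric space form a compact metrizable space, and so do its nonempty compact subsets. If the space is also zero-dimensional, then for any Borel probability measure the Borel sets can be approximated in measure by clopen sets.

\section{The formula}

A \emph{test} with color set $I$ is a continuous function $\varphi\colon[0,1]^{\Gamma\times I\times I}\to\mathbb R$. We write $\varphi(a,c)$ for $\varphi(p(a,c))$. The \emph{value} of the test on $a$ is
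\[
V_\varphi(a)=\inf_{c\colon X\to I}\varphi(a,c)=\min_{P_I(a)}\varphi .
\]
By definition, weakly equivalent actions have the same value on every test.

For vectors indexed by a finite set, let $\|\cdot\|$ be half the $\ell^1$ norm. Two colorings $u,v$ with the same color set satisfy $\|u_*\mu-v_*\mu\|\le\mu\{u\ne v\}$. For a nonempty finite $F\subseteq\Gamma$ and $\lambda\in U_k$, let $\lambda|_F$ be the marginal of $\lambda$ on $B_k^F$. For a probability vector $q$ on $B_k^F$, put
\[
D_{k,F,q}(C)=\min_{\lambda\in C}\bigl\|q-\lambda|_F\bigr\|\qquad(C\in\K_k).
\]

\begin{lemma}\label{formula}
For all $k,F,q$ there are tests $\varphi$ and $\psi$ such that, for every action $a$,
\[
D_{k,F,q}\bigl(H_k(a)\bigr)=V_\varphi(a)-V_\psi(a).
\]
\end{lemma}

In the proof, each point carries a color $c$, a name $t$, and a claim $w$ about its own neighborhood. The claim is checked using equality of names in place of equality of points. We charge for failed checks and for coinciding names.

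\begin{proof}
Let $m=2|F|+1$. Call distinct points $x,y$ \emph{neighbors} if $y\in(F\cup F^{-1})x$. Call a coloring $t\colon X\to[m]$ \emph{proper} if neighbors get different colors.

A proper coloring exists by the greedy argument of \cite[Proposition 4.6]{KST}, which we recall. Let $O_1,O_2,\dots$ be a base of $X$. Let $n(x)$ be the least $n$ such that $O_n$ contains $x$ but none of its at most $2|F|$ neighbors. This function is Borel and takes different values at neighbors. Color its level sets in increasing order, giving each point the least color not already given to a neighbor.

For $t\colon X\to[m]$, define
\[
\psi(a,t)=\sum_{\gamma\in F}\mu\{x:t(\gamma x)=t(x)\}.
\]
The set in the term for $\gamma$ contains the fixed points of $\gamma$, and contains nothing else if $t$ is proper. Hence $V_\psi(a)=\sum_{\gamma\in F}\mu\{x:\gamma x=x\}$, and
\begin{equation}\label{excess}
\psi(a,t)-V_\psi(a)=\sum_{\gamma\in F}\mu\bigl\{x:\one[t(\gamma x)=t(x)]\ne\one[\gamma x=x]\bigr\}.
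\end{equation}

For $u=(c,t,w)\colon X\to[k]\times[m]\times B_k^F$, with $w=(w_\gamma)_{\gamma\in F}$, define
\begin{equation}\label{phi}
\varphi(a,u)=\|q-w_*\mu\|
+\sum_{\gamma\in F}\mu\bigl\{x:w_\gamma(x)\ne\bigl(c(\gamma x),\one[t(\gamma x)=t(x)]\bigr)\bigr\}
+\psi(a,t).
\end{equation}
Every event used in defining $\psi$ or $\varphi$ is a condition on the colors of $x$ and $\gamma x$ for a single $\gamma$. Its measure is therefore a fixed finite sum of pair statistics. So $\psi$ and $\varphi$ are tests, and they do not depend on $a$.

If $w(x)\ne\Psi_{a,c}(x)|_F$, then $x$ lies in one of the sets in the sums in \eqref{excess} and \eqref{phi}. Therefore
\[
\bigl\|q-\lambda_{a,c}|_F\bigr\|
\ \le\ \|q-w_*\mu\|+\mu\bigl\{x:w(x)\ne\Psi_{a,c}(x)|_F\bigr\}
\ \le\ \varphi(a,u)-V_\psi(a).
\]
For any given $c$, equality holds throughout when $t$ is proper and $w(x)=\Psi_{a,c}(x)|_F$, since all those sets are then empty. Taking the infimum over $u$ proves the lemma.
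\end{proof}

\section{Limits of values}

\begin{lemma}\label{limit}
Let $\varphi_1,\varphi_2,\dots$ be tests and let $a_1,a_2,\dots$ be actions. There are an action $a$ and a subsequence along which $V_{\varphi_j}(a_n)\to V_{\varphi_j}(a)$ for every $j$.
\end{lemma}

\begin{proof}
Let $I_j$ be the color set of $\varphi_j$. Choose colorings $c_{n,j}\colon X\to I_j$ with
\[
\varphi_j(a_n,c_{n,j})\le V_{\varphi_j}(a_n)+1/n.
\]
The space $\Omega=(X\times I_1\times I_2\times\cdots)^\Gamma$ is compact, metrizable and zero-dimensional. The group acts on it by the shift $(\gamma\omega)(\delta)=\omega(\delta\gamma)$. Using the action $a_n$ on $X$, define an equivariant map $\Phi_n\colon X\to\Omega$ by
\[
\Phi_n(x)(\delta)=\bigl(\delta x,\ c_{n,1}(\delta x),\ c_{n,2}(\delta x),\ \dots\bigr).
\]
Pass to a subsequence along which the invariant measures $(\Phi_n)_*\mu$ converge weakly. Their limit $\nu$ is invariant. The $X$-component of $\omega(e)$ has law $\mu$ under each of them, hence also under $\nu$, so $\nu$ has no atoms. Let $a$ be the shift action on $(\Omega,\nu)$.

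Fix $j$. If $c\colon\Omega\to I_j$ is continuous, its pair statistics are measures of clopen sets. By weak convergence and equivariance,
\begin{equation}\label{conv}
\varphi_j(a,c)=\lim_n\varphi_j(a_n,c\circ\Phi_n).
\end{equation}
The right side is at least $\limsup_nV_{\varphi_j}(a_n)$. For any $\varepsilon>0$, a Borel coloring of $\Omega$ can be made continuous by changing it on a set of $\nu$-measure less than $\varepsilon$. This changes each pair statistic by at most $2\varepsilon$. Since $\varphi_j$ is continuous, it follows that $V_{\varphi_j}(a)\ge\limsup_nV_{\varphi_j}(a_n)$.

Now let $c(\omega)$ be the $I_j$-component of $\omega(e)$. Then $c\circ\Phi_n=c_{n,j}$, so \eqref{conv} gives
\[
V_{\varphi_j}(a)\le\varphi_j(a,c)\le\liminf_nV_{\varphi_j}(a_n).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

The function $\pd$ is the pullback under $H$ of the metric of $\K$, so it is a pseudometric.

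List the triples $(k,F,q)$ with $q$ rational, and define $\Delta\colon\K\to\mathbb R^{\mathbb N}$ by
\[
\Delta(C_1,C_2,\dots)=\bigl(D_{k,F,q}(C_k)\bigr)_{(k,F,q)} .
\]
This map is continuous, because each function $\lambda\mapsto\|q-\lambda|_F\|$ is uniformly continuous on $U_k$.

It is also injective. Suppose that $C,C'\in\K_k$ and $\lambda\in C\setminus C'$. The finite marginals define the topology of $U_k$, and $C'$ is closed. So for some $F$ the number $r=\min_{\lambda'\in C'}\|\lambda|_F-\lambda'|_F\|$ is positive. Any rational $q$ with $\|q-\lambda|_F\|<r/2$ then satisfies $D_{k,F,q}(C)<r/2<D_{k,F,q}(C')$.

Since $\K$ is compact, $\Delta$ is a homeomorphism onto its image. By Lemma~\ref{formula} there are tests $\varphi_i,\psi_i$ such that, for every action $a$,
\begin{equation}\label{code}
\Delta(H(a))=\bigl(V_{\varphi_i}(a)-V_{\psi_i}(a)\bigr)_{i\in\mathbb N}.
\end{equation}

\medskip\noindent
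(i) Weakly equivalent actions $a,b$ have the same values. By \eqref{code} and the injectivity of $\Delta$, we get $H(a)=H(b)$, that is, $\pd(a,b)=0$.

Conversely, send $\lambda\in U_k$ to the family of joint laws of the colors at $e$ and $\gamma$, for $\gamma\in\Gamma$. This continuous map takes $\lambda_{a,c}$ to $p(a,c)$, so it takes the compact set $H_k(a)$ onto $P_{[k]}(a)$. Thus $H(a)=H(b)$ implies that $a$ and $b$ are weakly equivalent.

\medskip\noindent
(ii) Given a sequence of actions $a_n$, apply Lemma~\ref{limit} to all the tests $\varphi_i$ and $\psi_i$. By \eqref{code}, we obtain an action $a$ and a subsequence along which $\Delta(H(a_n))\to\Delta(H(a))$. Along it $H(a_n)\to H(a)$, that is, $\pd(a_n,a)\to0$.

\medskip\noindent
(iii) The space $\SC_1$ is the space of subgroups of $\Gamma$, and $H_1(a)=\{\theta_a\}$. So the distance from $\theta_a$ to $\theta_b$ in $U_1$ is at most $2\,\pd(a,b)$. Each fiber is therefore a closed union of zero classes, and it is compact by (ii). \qed

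\begin{remark}
The comparison of topologies from \cite{B,C,TD} is now a consequence. By the proof of (i), the map $a\mapsto(P_{[k]}(a))_{k\ge1}$ induces a continuous injection from the space of zero classes into the product of the corresponding spaces of compact sets. By (ii) it is a homeomorphism onto its image. So pair statistics and $\pd$ define the same topology.
\end{remark}

\end{document}
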